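\documentclass[oneside, 10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Elementary solution to the Khavinson problem]
{An elementary solution to the Khavinson problem in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For bounded harmonic functions in the unit ball of $\mathbf{R}^n$, the sharp pointwise bound for
the gradient equals the sharp bound for the radial derivative. This was proved by M.~Markovi\'{c}
near the boundary and by C.~Liu in the whole ball. We give a short proof, valid at every point and
in every dimension, which consists of two elementary substitutions in the Poisson integral. They
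lead to a formula from which one reads off that, for $n\ge3$, the sharp bound for a directional
derivative strictly decreases as the direction turns from radial to tangential.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gradient estimates in the disc and in the half--space}
Let $\mathbf{B}^n$ denote the open unit ball of $\mathbf{R}^n$. All harmonic functions below are
real--valued. A bounded harmonic function $U$ in the disc $\mathbf{B}^2$ satisfies the classical
inequality
\begin{equation}\label{EST.DISC}
|\nabla U(x)|\le \frac4\pi\,\frac1{1-|x|^2}\,\sup_{y\in\mathbf{B}^2}|U(y)|;
\end{equation}
see \cite{COLONNA, KHAVINSON}. At no point can the coefficient be lowered, even if the gradient
is replaced by the derivative in one prescribed direction.

In higher dimensions the direction matters. For the half--space
$\mathbf{R}^n_+=\{x\in\mathbf{R}^n:x_n>0\}$, G.~Kresin and V.~Maz'ya \cite{KM.HALF} showed that the
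largest coefficient belongs to the direction normal to the boundary. This gave them the sharp
estimate
\begin{equation}\label{EST.HALF}
|\nabla U(x)|\le \frac{4\kappa_n (n-1)^{\frac{n-1}2}}{n^{\frac n2}}\,\frac1{x_n}\,
\sup_{y\in\mathbf{R}^n_+}|U(y)|,\qquad
\kappa_n=\frac{\Gamma\left(\frac n2\right)}{\sqrt\pi\,\Gamma\left(\frac{n-1}2\right)}.
\end{equation}

\subsection{The Khavinson problem}
Fix $x\in\mathbf{B}^n$ and a unit vector $\ell$. Following \cite{MARKOVIC}, we write
$\mathcal{C}(x)$ and $\mathcal{C}(x;\ell)$ for the least constants such that
\begin{equation*}
|\nabla U(x)|\le\mathcal{C}(x)\sup_{y\in\mathbf{B}^n}|U(y)|
\quad\text{and}\quad
|\langle\nabla U(x),\ell\rangle|\le\mathcal{C}(x;\ell)\sup_{y\in\mathbf{B}^n}|U(y)|
\end{equation*}
for all bounded harmonic functions $U$ in $\mathbf{B}^n$. The length of a vector is the largest of
its inner products with unit vectors, so
\begin{equation}\label{OPT}
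\mathcal{C}(x)=\sup_{\ell\in\partial\mathbf{B}^n}\mathcal{C}(x;\ell).
\end{equation}
For $x\ne0$ let $\mathbf{n}_x=x/|x|$. D.~Khavinson \cite{KHAVINSON} computed
$\mathcal{C}(x;\mathbf{n}_x)$ for $n=3$ and suggested that it also bounds the full gradient.
Kresin and Maz'ya stated this for all dimensions.

\begin{conjecture}[Cf. \cite{KM.BALL}]\label{CONJ}
If $n\ge3$ and $x\in\mathbf{B}^n\setminus\{0\}$, then $\mathcal{C}(x)=\mathcal{C}(x;\mathbf{n}_x)$.
\end{conjecture}

M.~Markovi\'{c} \cite{MARKOVIC} proved the conjecture for $|x|$ sufficiently close to $1$, and
showed that the supremum in \eqref{OPT} is then attained only at $\pm\mathbf{n}_x$. His argument
uses a M\"{o}bius substitution and hypergeometric identities, and ends with a perturbation of an
inequality from \cite{KM.HALF}. The case $n=4$ was settled by D.~Kalaj \cite{KALAJ} and the case
$n=3$ by P.~Melentijevi\'{c} \cite{MELENTIJEVIC}. Finally, C.~Liu \cite{LIU} proved the conjecture
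in full by showing that $\mathcal{C}(x;\ell)$ is a convex function of
$\langle\mathbf{n}_x,\ell\rangle$. Starting from formulas of Markovi\'{c} and Melentijevi\'{c}, he
expands $\mathcal{C}(x;\ell)$ in Gegenbauer polynomials by the addition theorem and differentiates
the series twice. He then sums the three resulting series by Gegenbauer's product formula and
arrives at the integral of a weighted square.

The purpose of this note is to give a direct proof. We show that
\begin{equation*}
\mathcal{C}(x;\ell)=\frac1{1-|x|^2}\int_{\partial\mathbf{B}^n}
\max\big\{|A_{|x|}(\omega)|,\ |B(\omega)|\,|\langle x,\ell\rangle|\big\}\,d\sigma(\omega),
\end{equation*}
where $\sigma$ is the normalized area measure and the explicit functions $A_{|x|}$ and $B$ do not
depend on $\ell$. The integrand is largest when $\ell$ is parallel to $x$, and
Conjecture~\ref{CONJ} follows. We obtain the uniqueness of the extremal line as well, so the main
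theorem of \cite{MARKOVIC} is recovered for every $x\ne0$. The only fact about harmonic functions
that we use is the Poisson representation.

Several ingredients have earlier sources. Describing a boundary point by the direction in which it
is seen from $x$ is the idea behind Malmheden's form of the Poisson integral (see \cite{AKS}), and
it is used for the half--space in \cite{KM.HALF}. Integration over circles parallel to the plane
of $x$ and $\ell$ appears in the work of A.~Khalfallah, F.~Haggui and M.~Mateljevi\'{c} \cite{KHM}
on hyperbolic harmonic functions. The substitution in Lemma~\ref{LE.CIRCLE} is classical; it is
the one that underlies Landen's transformation. The closest work is \cite{LIU}: the square found
there suggested both that $\langle x,\ell\rangle$ should enter the integrand linearly in suitable
variables, and which variable to hold fixed. To our knowledge the representation above is new.

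Section~2 establishes the representation. In Section~3 we deduce the solution to \eqref{OPT}, and
then record the value of $\mathcal{C}(x)$ and its behaviour at the boundary.

\section{Integral representations of $\mathcal{C}(x;\ell)$}

In this section $n\ge2$, and $x\in\mathbf{B}^n$ and $\ell\in\partial\mathbf{B}^n$ are fixed. We put
$\rho=|x|$.

\subsection{Representations as integrals over the unit sphere}
Let $P(y,\zeta)=(1-|y|^2)|y-\zeta|^{-n}$ be the Poisson kernel. The Poisson integral
$f\mapsto\int_{\partial\mathbf{B}^n}P(\cdot,\zeta)f(\zeta)\,d\sigma(\zeta)$ maps
$L^\infty(\partial\mathbf{B}^n)$ isometrically onto the space of bounded harmonic functions in
$\mathbf{B}^n$ with the supremum norm \cite[Chapter~6]{ABR}. Differentiating under the integral
sign and taking the supremum over $\|f\|_\infty\le1$, we get the well--known formula
\begin{equation}\label{REP.POISSON}
\mathcal{C}(x;\ell)=\int_{\partial\mathbf{B}^n}|\langle\nabla P(x,\zeta),\ell\rangle|\,d\sigma(\zeta),
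\end{equation}
where the gradient acts on the first variable.

For $\omega\in\partial\mathbf{B}^n$ define the positive numbers
\begin{equation*}
q=\sqrt{1-\rho^2+\langle x,\omega\rangle^2},\qquad
r=q-\langle x,\omega\rangle,\qquad s=q+\langle x,\omega\rangle.
\end{equation*}
The chord through $x$ with direction $\omega$ has endpoints $x+r\omega$ and $x-s\omega$, and
$rs=1-\rho^2$.

\begin{lemma}\label{LE.CHORD}
We have
\begin{equation}\label{REP.CHORD}
(1-\rho^2)\,\mathcal{C}(x;\ell)=\int_{\partial\mathbf{B}^n}
|\langle ns\omega-2x,\ell\rangle|\,\frac sq\,d\sigma(\omega).
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{REP.POISSON} substitute $\zeta=x+r\omega$. This is a diffeomorphism of the sphere, with
inverse $\omega=(\zeta-x)/|\zeta-x|$. The differential of the inverse is $r^{-1}$ times the
orthogonal projection of $\zeta^\perp$ onto $\omega^\perp$, and this projection multiplies areas
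by $\langle\zeta,\omega\rangle=q$. Thus we have the usual solid angle formula
$d\sigma(\zeta)=r^{n-1}q^{-1}d\sigma(\omega)$. Moreover,
\begin{equation*}
\nabla P(x,\zeta)=\frac{n(1-\rho^2)(\zeta-x)}{r^{n+2}}-\frac{2x}{r^n}=\frac{ns\omega-2x}{r^n}.
\end{equation*}
It remains to multiply these two expressions and to use $1/r=s/(1-\rho^2)$.
\end{proof}

\subsection{A substitution on the circle}
The weight $s/q$ in \eqref{REP.CHORD} is itself a Jacobian. It arises when a circle is
parametrized by the angle at its centre instead of the angle at another interior point.

\begin{lemma}\label{LE.CIRCLE}
Let $0\le a<m$, and put $q(\psi)=\sqrt{m^2-a^2\sin^2\psi}$ and $s(\psi)=q(\psi)+a\cos\psi$. Then
for every continuous function $f$ on $\mathbf{C}$,
\begin{equation*}
\int_0^{2\pi}f\big(s(\psi)e^{i\psi}\big)\,\frac{s(\psi)}{q(\psi)}\,d\psi
=\int_0^{2\pi}f\big(a+me^{i\theta}\big)\,d\theta.
\end{equation*}
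\end{lemma}

\begin{proof}
Substitute $\theta=\psi+\arcsin\left(\frac am\sin\psi\right)$. This map fixes $0$ and $2\pi$, and
\begin{equation*}
\frac{d\theta}{d\psi}=1+\frac{a\cos\psi}q=\frac sq>0,\qquad
me^{i\theta}=e^{i\psi}(q+ia\sin\psi)=se^{i\psi}-a.\qedhere
\end{equation*}
\end{proof}

\subsection{The main representation theorem}
For $\omega=(\omega_1,\dots,\omega_n)\in\partial\mathbf{B}^n$ let
\begin{equation*}
A_\rho(\omega)=n\omega_1\sqrt{1-\rho^2+\rho^2(\omega_1^2+\omega_2^2)},\qquad
B(\omega)=n(\omega_1^2+\omega_2^2)-2.
\end{equation*}

\begin{theorem}\label{TH.REP}
For all $x\in\mathbf{B}^n$ and $\ell\in\partial\mathbf{B}^n$, with $\rho=|x|$,
\begin{align}
(1-\rho^2)\,\mathcal{C}(x;\ell)
&=\int_{\partial\mathbf{B}^n}\big|A_\rho(\omega)+B(\omega)\langle x,\ell\rangle\big|\,d\sigma(\omega)
\label{REP.LINEAR}\\
&=\int_{\partial\mathbf{B}^n}
\max\big\{|A_\rho(\omega)|,\ |B(\omega)|\,|\langle x,\ell\rangle|\big\}\,d\sigma(\omega).
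\label{REP.MAX}
\end{align}
\end{theorem}

\begin{proof}
Choose orthonormal coordinates in which $x=\rho\mathbf{e}_1$ and
$\ell=\cos\tau\,\mathbf{e}_1+\sin\tau\,\mathbf{e}_2$. The sphere is the union of the circles
\begin{equation*}
\omega=(c\cos\psi,\ c\sin\psi,\ \omega_3,\dots,\omega_n),\qquad 0\le\psi\le2\pi,
\end{equation*}
on each of which $\omega_3,\dots,\omega_n$ and $c=\sqrt{\omega_1^2+\omega_2^2}$ are constant.
The measure $\sigma$ is invariant under rotations in the first two coordinates. Hence, to prove
\eqref{REP.LINEAR}, it suffices to show that the integrands in \eqref{REP.CHORD} and
\eqref{REP.LINEAR} have the same integral in $\psi$ over each circle.

Fix a circle, and put $a=\rho c$ and $m=\sqrt{1-\rho^2+\rho^2c^2}$, so that $0\le a<m$. On this
circle $\langle x,\omega\rangle=a\cos\psi$, and therefore $q$ and $s$ are exactly the functions of
Lemma~\ref{LE.CIRCLE}. Also
\begin{equation*}
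|\langle ns\omega-2x,\ell\rangle|=f(se^{i\psi}),\quad\text{where}\quad
f(z)=\big|nc\,\mathrm{Re}(e^{-i\tau}z)-2\rho\cos\tau\big|.
\end{equation*}
By that lemma and by periodicity,
\begin{equation*}\begin{split}
\int_0^{2\pi}|\langle ns\omega-2x,\ell\rangle|\,\frac sq\,d\psi
&=\int_0^{2\pi}\big|ncm\cos(\theta-\tau)+(nc^2-2)\rho\cos\tau\big|\,d\theta\\
&=\int_0^{2\pi}\big|ncm\cos\psi+(nc^2-2)\langle x,\ell\rangle\big|\,d\psi.
\end{split}\end{equation*}
Since $ncm\cos\psi=A_\rho(\omega)$ and $nc^2-2=B(\omega)$, this proves \eqref{REP.LINEAR}.

The map $\omega\mapsto-\omega$ preserves $\sigma$ and $B$ and changes the sign of $A_\rho$. So we
may replace the integrand in \eqref{REP.LINEAR} by its average with
$|-A_\rho+B\langle x,\ell\rangle|$. As $\frac12(|u+v|+|-u+v|)=\max\{|u|,|v|\}$ for real $u$ and
$v$, we obtain \eqref{REP.MAX}.
\end{proof}

\begin{remark}
For $n=2$ we have $B=0$ and $A_\rho=2\omega_1$. The integral then equals $4/\pi$ for all $x$ and
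$\ell$, which is \eqref{EST.DISC}. In any dimension, \eqref{REP.LINEAR} exhibits
$\mathcal{C}(x;\ell)$ as a convex function of $\langle x,\ell\rangle$, which is the property
established in \cite{LIU}.
\end{remark}

\section{Solution to the optimisation problem}

From now on $n\ge3$.

\subsection{The extremal directions}
The next theorem contains Conjecture~\ref{CONJ}.

\begin{theorem}\label{TH.MAIN}
Let $x\in\mathbf{B}^n\setminus\{0\}$. Then $\mathcal{C}(x;\ell)$ is a strictly increasing function
of $|\langle\mathbf{n}_x,\ell\rangle|$. In particular,
\begin{equation*}
\mathcal{C}(x)=\mathcal{C}(x;\mathbf{n}_x),
\end{equation*}
the supremum in \eqref{OPT} is attained only at $\ell=\pm\mathbf{n}_x$, and $\mathcal{C}(x;\ell)$
is smallest exactly when $\ell$ is orthogonal to $x$.
\end{theorem}

\begin{proof}
Let $\rho=|x|$ and $0\le t_1<t_2\le\rho$. The continuous function
\begin{equation*}
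\max\{|A_\rho|,\,t_2|B|\}-\max\{|A_\rho|,\,t_1|B|\}
\end{equation*}
is non--negative on the sphere. At $\omega=\mathbf{e}_2$, where $A_\rho=0$ and $B=n-2$, it equals
$(n-2)(t_2-t_1)>0$. Its integral is therefore positive. By \eqref{REP.MAX}, $\mathcal{C}(x;\ell)$
increases strictly with $|\langle x,\ell\rangle|=\rho|\langle\mathbf{n}_x,\ell\rangle|$. The
remaining assertions follow from this and \eqref{OPT}.
\end{proof}

\subsection{The value of the sharp constant}
Under $\sigma$ the coordinate $\omega_1$ has density $\kappa_n(1-t^2)^{(n-3)/2}$ on $(-1,1)$, with
$\kappa_n$ as in \eqref{EST.HALF}. Theorem~\ref{TH.MAIN}, together with \eqref{REP.CHORD} for
$x=\rho\mathbf{e}_1$ and $\ell=\mathbf{e}_1$, therefore gives $\mathcal{C}(x)$ as a single
integral. Equivalent expressions for the radial constant can be found in
\cite{KM.BALL, MARKOVIC, LIU}.

\begin{corollary}
If $0<\rho=|x|<1$, then
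\begin{equation*}
\mathcal{C}(x)=\frac{\kappa_n}{1-\rho^2}\int_{-1}^1|nst-2\rho|\,\frac sq\,(1-t^2)^{\frac{n-3}2}\,dt,
\end{equation*}
where $q=\sqrt{1-\rho^2+\rho^2t^2}$ and $s=q+\rho t$.
\end{corollary}

\begin{remark}
For $n=3$ take $s$ as the variable of integration. Since $\kappa_3=1/2$, $ds=\rho(s/q)\,dt$ and
$2\rho st=s^2-1+\rho^2$, we find
\begin{equation*}
\mathcal{C}(x)=\frac3{4\rho^2(1-\rho^2)}\int_{1-\rho}^{1+\rho}\Big|s^2-1-\frac{\rho^2}3\Big|\,ds
=\frac1{\rho^2}\left(\frac{(1+\rho^2/3)^{3/2}}{1-\rho^2}-1\right).
\end{equation*}
This is the constant of \cite{KHAVINSON, MELENTIJEVIC}.
\end{remark}

\subsection{A boundary result}
We finish by recovering the limit computed in \cite{MARKOVIC}, which is the half--space constant
from \eqref{EST.HALF}.

\begin{corollary}
We have
\begin{equation*}
\lim_{|x|\to1^-}(1-|x|)\,\mathcal{C}(x)=\frac{4\kappa_n(n-1)^{\frac{n-1}2}}{n^{\frac n2}}.
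\end{equation*}
\end{corollary}

\begin{proof}
As $\rho\to1$, the function $A_\rho$ tends uniformly to
$A_1=n\omega_1\sqrt{\omega_1^2+\omega_2^2}$. By Theorem~\ref{TH.MAIN} and \eqref{REP.LINEAR}, the
limit exists and equals $L=\frac12\int|A_1+B|\,d\sigma$. On the circles used in the proof of
Theorem~\ref{TH.REP} we have $\frac12(A_1+B)=nc^2\cos^2(\psi/2)-1$, and $\cos^2(\psi/2)$ has the
same distribution on $[0,2\pi]$ as $\cos^2\psi$. Hence $L=\int|1-n\omega_1^2|\,d\sigma$. The
function $1-n\omega_1^2$ has mean zero, so $L$ is twice the integral of its positive part:
\begin{equation*}
L=4\kappa_n\int_0^{1/\sqrt n}(1-nt^2)(1-t^2)^{\frac{n-3}2}\,dt
=4\kappa_n\Big[t(1-t^2)^{\frac{n-1}2}\Big]_0^{1/\sqrt n}.
\end{equation*}
This is the stated value.
\end{proof}

\end{document}
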